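\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\HL}{\operatorname{HL}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
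\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Defn}{Definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rks}[thm]{Remarks}
\newtheorem{qn}[thm]{Question}

\newcounter{spec}
\newenvironment{thlist}{\begin{list}{\rm{(\roman{spec})}}%
{\usecounter{spec}\labelwidth=20pt\itemindent=0pt\labelsep=10pt}}%
{\end{list}}
\numberwithin{equation}{section}

\begin{document}
\title{Tate classes beyond Hodge and Lefschetz classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Milne, Tate classes on abelian varieties over finite fields are generated by divisors and by reductions of Hodge classes. We show that this is false over global function fields of every odd characteristic, already in codimension $2$, even if one allows all auxiliary abelian varieties and all their lifts to characteristic $0$. The example is obtained by algebraising an exterior square along a curve in the basic locus of a unitary Shimura variety. It is detected by a Lie algebra which acts on the cohomology of all abelian varieties and kills divisors and reductions of Hodge classes, but does not kill all Tate classes.
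\end{abstract}
\keywords{Tate conjecture, abelian varieties, Lefschetz classes, Shimura varieties}
\subjclass[2020]{14C25, 14K15, 14G35}
\maketitle

\tableofcontents

\section*{Introduction}

In \cite{milne2}, Milne deduced the Tate conjecture for abelian varieties over finite fields from the Hodge conjecture for CM abelian varieties. The heart of his proof is an equality of protori: the Weil number group is the intersection of the Lefschetz group and the Serre group. In other words, every Tate class on an abelian variety over $\bar\F_p$ can be built out of divisors and reductions of Hodge classes. The Hodge conjecture for CM abelian varieties has now been proven \cite{oai}, so that Milne's conclusion is unconditional; see \cite{milne3}.

The next case is that of function fields. Lefschetz motives and their Tannakian group are available over any field, by Milne \cite{milne1} and Kahn \cite{kahn}, and Hodge classes can still be specialised. Let us give a name to everything that these two sources produce together.

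Let $\Omega$ be an algebraically closed field of characteristic $p$, of cardinality at most that of $\C$, and let $\ell\ne p$ be a prime. A \emph{lift} of an abelian $\Omega$-variety $D$ consists of a valuation ring $R$ of $\C$, an embedding of $\Omega$ into its residue field $\kappa$, an abelian $R$-scheme $\sD$ and an isomorphism $\sD_\kappa\simeq D_\kappa$. Each Hodge class on $\sD_\C$ then specialises to an $\ell$-adic class on $D$.

\begin{Defn} The \emph{Hodge--Lefschetz classes} form the smallest family of $\Q_\ell$-subalgebras
\[\HL(D)\subseteq \bigoplus_r H^{2r}(D,\Q_\ell(r)),\]
where $D$ runs through all abelian $\Omega$-varieties, which contains the divisor classes and the specialisations of the Hodge classes of all lifts, and is stable under inverse and direct images by homomorphisms.
\end{Defn}

These classes are stable under composition of correspondences. Thus one may pass through any number of auxiliary abelian varieties, change them by isogenies, and lift each of them in several ways. Under the Hodge conjecture for abelian varieties, Hodge--Lefschetz classes are linear combinations of algebraic classes. Milne's equality suggests two questions:

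\begin{enumerate}
\item\label{q1} Is every Tate class on an abelian variety in characteristic $p$ a Hodge--Lefschetz class? If so, the Hodge conjecture for abelian varieties would imply their Tate conjecture over all finitely generated fields of characteristic $p$.
\item\label{q2} Do Hodge--Lefschetz classes at least cut out the semi-simple part of the $\ell$-adic monodromy?
\end{enumerate}

We show that both answers are negative.

\begin{Thm}\label{t1} Let $p$ be an odd prime. There are a global function field $K$ of characteristic $p$ and an abelian $K$-variety $X$ of dimension $106$, with good reduction everywhere, having the following property. For every $\ell\ne p$, the space $H^4(X_{\bar K},\Q_\ell(2))$ contains a Galois-invariant class which does not belong to $\HL(X_\Omega)$ for any $\Omega\supseteq \bar K$.
\end{Thm}

This is not a counterexample to the Tate conjecture: I do not know whether the class is algebraic. The theorem says that, over function fields, the Tate conjecture calls for cycles other than those which divisors and the Hodge conjecture for abelian varieties supply.

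Here is what was known. Broe and Jiang \cite{bj} prove the Tate conjecture for abelian fourfolds over finitely generated fields precisely by means of divisors and lifted Hodge classes. For ordinary abelian varieties, Jiang's version of the Mumford--Tate conjecture \cite{jiang} predicts a positive answer to Question \ref{q1}. In the other direction, Bültel \cite{bultel1,bultel3} constructed abelian varieties whose monodromy is not that of any lift; other examples come from Katz's work on exponential sums (see \cite[\S 1.1]{bj}). Such examples show that a single lift is not enough. They do not answer Question \ref{q1}: a single lift is not enough over $\bar\F_p$ either, and the monodromy in \cite{bultel1} is cut down with the help of endomorphisms of auxiliary abelian varieties, that is, of divisors. I know of no earlier Tate class which was shown not to be Hodge--Lefschetz.

The first difficulty is to control all auxiliary varieties and all their lifts at once. We do this with a symmetry which is not of Galois origin. Write $\bV(D)=V_\ell(D)\otimes\bar\Q_\ell$, and let $\fm(D)\subseteq \End \bV(D)$ be the Lie algebra of the monodromy group (see \S \ref{s1}).

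\begin{Thm}\label{t2} Let $A$ be an abelian variety over a finitely generated field $K$ of characteristic $p$. Let $V\subseteq \bV(A)$ be a Galois-stable subspace of dimension $6$ such that
\begin{thlist}
\item an ideal $\fg$ of $\fm(A)$ maps isomorphically onto $\fsl(V)$;
\item for some $p$-adic valuation $v$ of $\bar\Q$, the $v$-slopes of $V$ are $\frac45,\frac15,\frac15,0,0,0$ at all closed points of some model of $K$.
\end{thlist}
Let $D$ be any abelian variety over any $\Omega\supseteq \bar K$.

a) The Lie algebra $\fg$ acts canonically on $\bV(D)$. Each irreducible constituent is one of $\mathbf{1}$, $V$, $V^\vee$, $\Lambda^2V$, $\Lambda^2V^\vee$.

b) Let $\fg'=\fsl(\Lambda^2V)\simeq \fsl_{15}$ act tautologically on the constituents of the last two types, and by zero on the others. Then both $\fg$ and $\fg'$ kill $\HL(D)$.
\end{Thm}

Thus no Hodge--Lefschetz correspondence can identify a copy of $\Lambda^2V$ inside a Tate module with the copy inside $\Lambda^2\bV(A)$. The second difficulty is to find an abelian variety whose Tate module contains $\Lambda^2V$; by Theorem \ref{t2}, it cannot be obtained from $A$ by a Hodge-theoretic construction. Let $E^+$ be a totally real field of degree $5$ in which $p$ is inert, let $E_0$ be an imaginary quadratic field in which $p$ splits, and put $E=E^+E_0$. We write $pO_E=\fp\bar\fp$.

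\begin{Thm}\label{t3} Let $p$ be odd. There are a smooth projective geometrically connected curve $C$ over a finite field $\F_q$ of characteristic $p$, an abelian $C$-scheme $A$ of relative dimension $30$ with an action of $O_E$, an abelian $C$-scheme $B$ of relative dimension $75$ and an elliptic curve $J/\F_q$ with an action of $O_{E_0}$, such that the following holds for every $\ell\ne p$. Write $\bV(A)=\bigoplus_\sigma V_\sigma$, where $\sigma$ runs through $\Hom(E,\bar\Q_\ell)$.

a) The derived algebra of $\fm(A)$ is $\bigoplus_\sigma\fsl(V_\sigma)$, with one $\sigma$ in each conjugate pair.

b) If $v\circ\sigma$ defines $\fp$, the $v$-slopes of $V_\sigma$ are $\frac45,\frac15,\frac15,0,0,0$ at almost all closed points of $C$.

c) There is an isomorphism of representations of $\pi_1(C)$
\begin{equation}\label{eq0}
V_\ell(B)\simeq \Hom_{E_0}\bigl(V_\ell(J),\Lambda^2_EV_\ell(A)\bigr).
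\end{equation}
\end{Thm}

The variety of Theorem \ref{t1} is the generic fibre $X$ of $A\times B\times J$. It also answers Question \ref{q2}:

\begin{Thm}\label{t4} The derived algebra of $\fm(X)$ is $\fsl_6^5$. The group fixing the Hodge--Lefschetz classes on all powers of $X$ has derived Lie algebra $(\fsl_6\times\fsl_{15})^5$, the same as the Lefschetz group of $X$.
\end{Thm}

The proof of Theorem \ref{t2} plays the classification of symplectic representations by Satake and Deligne \cite{satake,deligne1} against the integrality of Frobenius eigenvalues. For Theorem \ref{t3}, we first construct the $p$-divisible group of $B$ over a Shimura variety, then $B$ itself over a reducible curve in the basic locus, and finally we deform and algebraise. Two ideas in this construction are borrowed. Spreading Hodge weights along a Frobenius orbit of embeddings is a device of Bültel \cite{bultel1,bultel2}. Producing abelian schemes by Serre--Tate theory and algebraisation along an ample subvariety is the method of Krishnamoorthy and Pál \cite{kp}. They take the abelian scheme on that subvariety as a hypothesis; here the generalised Hasse invariants of Boxer and Goldring--Koskivirta \cite{boxer,gk} provide a subvariety on which it can be written down.

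\section{Notation}\label{s1}

We write $k=\bar\F_p$, and $\phi$ for the absolute Frobenius of a scheme of characteristic $p$. The symbols $\Lambda^2_E$, $\otimes_E$, $\Hom_E$ refer to the relevant completion of $E$, for instance $E\otimes\Q_\ell$. The prime-to-$p$ Tate module is $T^p$, and $V^p=T^p\otimes\Q$.

Let $D$ be an abelian variety over a field of characteristic $p$. Choose a finitely generated field of definition $K$. We denote by $\fm(D)$ the Lie algebra of the Zariski closure of the image of the Galois group of $K$ acting on $\bV(D)$. It does not depend on $K$. By the theorems of Tate, Zarhin and Mori (\cite{tate}, \cite[XII.2.5]{mb}), $\bV(D)$ is semi-simple, so that $\fm(D)$ is reductive, and Galois-equivariant maps between Tate modules are linear combinations of homomorphisms.

A \emph{model} of $K$ is a smooth connected $\F_p$-scheme of finite type with function field $K$, over which the abelian varieties under consideration extend to abelian schemes. The Frobenius at a closed point with $q$ elements in its residue field acts semi-simply on $\bV(D)$, and its eigenvalues $\alpha$ are Weil $q$-numbers. If $v$ is a $p$-adic valuation of $\bar\Q\subset\bar\Q_\ell$, the numbers $v(\alpha)/v(q)$ are the \emph{$v$-slopes}. They lie in $[0,1]$.

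An action of a semi-simple Lie algebra on $\bV(D)$ is extended by derivations to $H^*(D,\bar\Q_\ell)=\Lambda^*\bV(D)^\vee$, and is taken to be trivial on Tate twists.

The Mumford--Tate group of a complex abelian variety $\sD$ is $\MT(\sD)$. To compare its complex and $\ell$-adic representations, we fix an isomorphism $\bar\Q_\ell\simeq\C$.

\section{Technical lemmas}\label{s2}

Let $V$ be a $\bar\Q_\ell$-vector space of dimension $6$. Put $\fg=\fsl(V)$ and $\fg'=\fsl(\Lambda^2V)$. All modules are finite-dimensional, and ``nontrivial'' means that the action is nonzero.

\begin{defn} A $\fg$-module $W$ is \emph{short} if its irreducible constituents are among $\mathbf 1$, $V$, $V^\vee$, $\Lambda^2V$, $\Lambda^2V^\vee$. We then let $\fg'$ act on $W=\bigoplus_\rho\rho\otimes\Hom_\fg(\rho,W)$ through the factors $\rho$: tautologically if $\rho=\Lambda^2V$ or $\Lambda^2V^\vee$, and by zero otherwise.
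\end{defn}

\begin{lemma}\label{l1} A $\fg$-linear map between short modules is $\fg'$-linear. A $\fg$-invariant bilinear form on a short module is $\fg'$-invariant.
\end{lemma}

\begin{proof} The five modules are pairwise non-isomorphic, so the first claim is Schur's lemma. The action of $\fg'$ on $W^\vee$ is dual to its action on $W$; hence the second claim follows from the first, applied to $W\to W^\vee$.
\end{proof}

\begin{lemma}\label{l2} Let $W,W'$ be nontrivial $\fg$-modules. None of the following modules is short:

a) $W\otimes W'$;

b) the exterior algebra $\Lambda^*W$;

c) the spin module of $W$, if $W$ has a nondegenerate invariant quadratic form. (In even dimension, we mean the sum of the two half-spin modules.)
\end{lemma}

\begin{proof} a) One constituent has as highest weight a sum of two nonzero dominant weights, which is neither zero nor fundamental.

For b) and c), let $\eta=\frac12\operatorname{diag}(1,1,1,-1,-1,-1)\in\fg$. Its eigenvalues on a short module are at most $1$. Let $|W|$ be the sum of the absolute values of the eigenvalues of $\eta$ on $W$. We have
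\[|\Lambda^jV|=3,\,6,\,12,\,6,\,3\quad\text{for } j=1,\dots,5,\qquad |\fg|=18.\]
The weights of a nontrivial irreducible module include either all the weights of some $\Lambda^jV$ with $1\le j\le5$, or all the roots, according to their class modulo the root lattice. Hence $|W|\ge3$. If $W$ is self-dual then $|W|\ge6$, because the weights of $V$ and those of $\Lambda^5V$ occur together.

The largest eigenvalue of $\eta$ is $|W|/2$ on $\Lambda^*W$, and $|W|/4$ on the spin module. In both cases it is at least $3/2$.
\end{proof}

We now recall the classification of Satake and Deligne. Let $\sD$ be a complex abelian variety and $H=\MT(\sD)$. Write $\Lie H^\ad_\C=\bigoplus_i\fh_i$ with the $\fh_i$ simple, and identify it with the derived algebra of $\Lie H_\C$. Let $x\in\Lie H^\ad_\C$ be the derivative of the Hodge cocharacter. We have $\bar x=-x$, and each $\fh_i$ has a Galois conjugate in which the component of $x$ is nonzero.

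A vertex $s$ of the Dynkin diagram of $H^\ad_\C$ defines a fundamental representation $U(s)$ of one of the $\fh_i$. Call $s$, or $U(s)$, \emph{admissible} if, for every Galois conjugate $s'$ of $s$, the element $x$ acts on $U(s')$ either by zero or with exactly two eigenvalues, differing by $1$. By \cite{satake} and \cite[1.3.7--1.3.9, 2.3.7]{deligne1}, every nontrivial irreducible $\fh_i$-submodule of $H_1(\sD,\C)$ is admissible, and the set of admissible representations of $\fh_i$ has one of the following forms:
\begin{enumerate}
\item[(A)] $\{W,W^\vee\}$, where $\fh_i=\fsl(W)$, $\fsp(W)$ or $\fso(W)$;
\item[(B)] all the $\Lambda^jW$ with $0<j<\dim W$, where $\fh_i=\fsl(W)$;
\item[(C)] all the constituents of the spin module, where $\fh_i=\fso(W)$.
\end{enumerate}
(This set is a nonempty intersection of sets from Deligne's table. In type $D_4$ it consists of one or two of the three representations of dimension $8$, which gives (A) or (C) by triality.)

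The next lemma is a variant of the construction in \cite[2.3.10]{deligne1}.

\begin{lemma}\label{l3} There is a complex abelian variety $\sD'$ such that $\MT(\sD\times\sD')\to H$ has central kernel and every admissible representation occurs in $H_1(\sD',\C)$.
\end{lemma}

\begin{proof} Let $G$ be the simply connected cover of $H^\ad$ and $\Sigma$ the set of admissible vertices. Since $\Sigma$ is Galois-stable, $G$ has a representation $U$ over $\Q$ whose complex constituents are exactly the $U(s)$ for $s\in\Sigma$. The centre $Z$ of $\End_G(U)$ satisfies $\Hom(Z,\C)=\Sigma$. As $G_\R$ is an inner form of a compact group, complex conjugation acts on $\Sigma$ by $U(\bar s)=U(s)^\vee$, hence commutes with the Galois action. So $Z'=Z\otimes\Q(i)$ is a product of CM fields. Let $T\subset Z'^*$ be the torus defined by $z\bar z=1$; then $T(\R)$ is compact, and $G\times T$ acts on the $\Q$-vector space $U'=U\otimes\Q(i)$.

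On $U(s)$, either $x$ has eigenvalues $c_s\pm\frac12$ with $c_s\in\Q$ and $c_{\bar s}=-c_s$, or $x$ is zero. Define $t\in Z'\otimes\C=\C^{\Sigma\times\{\pm\}}$ by giving it the coordinate $-c_s$ at $(s,\pm)$ in the first case, and $\pm\frac12$ in the second. These coordinates are real and change sign under conjugation of the index, so $t\in i\Lie T_\R$. Therefore $x+t$ has eigenvalues $\pm\frac12$ on $U'_\C$, with complex conjugate eigenspaces. This is a Hodge structure of type $\{(-1,0),(0,-1)\}$ on $U'$. Conjugation by $\exp \pi i(x+t)$ is a Cartan involution of $(G\times T)_\R$, so this Hodge structure is polarisable \cite[1.1.18]{deligne1}. Let $\sD'$ be a corresponding abelian variety.

Let $G'$ be the group generated by the homotheties of $U'$ and the image of $G\times T$. Its adjoint group is $H^\ad$, and $\MT(\sD\times\sD')\subseteq H\times_{H^\ad}G'$ by construction. This proves the claim on the kernel.
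\end{proof}

\begin{lemma}\label{l4} Let $R$ be a valuation ring of $\C$ with residue field $\kappa$ of characteristic $p$, and let $\sD$ be an abelian $R$-scheme. Let $\sD'$ be a complex abelian variety such that $H'=\MT(\sD_\C\times\sD')\to\MT(\sD_\C)$ has central kernel. Then $\sD'$ extends to an abelian $R$-scheme, and specialisation yields an inclusion
\[\fm(\sD_\kappa\times\sD'_\kappa)\subseteq \Lie H'\otimes\bar\Q_\ell.\]
\end{lemma}

\begin{proof} Choose a finitely generated normal subring $R_0\subset R$ containing $1/\ell$, with fraction field $L$, such that $\sD$ descends to an abelian $R_0$-scheme and $\sD'$ descends to $L$ together with a polarisation and a full level $\ell^2$ structure. Since Hodge classes on abelian varieties are absolutely Hodge \cite[2.9, 2.11]{deligne2}, we may also assume that the Galois group of $L$ acts on $V_\ell(\sD_\C\times\sD')$ through $H'(\Q_\ell)$.

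Let $O\supseteq R_0$ be a discrete valuation ring of $L$. Its inertia group acts trivially on $V_\ell(\sD_\C)$. Hence it maps to the centre of $H'$ and acts semi-simply on $V_\ell(\sD')$. It also acts unipotently, because of the level structure \cite[IX, 4.7]{sga7}. So it acts trivially, and $\sD'$ has good reduction over $O$.

Let $\sA$ be the relevant moduli scheme over $\Z[1/\ell]$ \cite[Ch. 7]{git}, let $\bar\sA$ be a projective closure, and let $Z\subset \bar\sA\times\Spec R_0$ be the closure of the $L$-point defined by $\sD'$. The local ring of $Z$ at any non-generic point is dominated by some $O$ as above. Hence $Z\subset\sA\times\Spec R_0$. The valuative criterion for the proper morphism $Z\to\Spec R_0$ now extends $\sD'$ over $R$.

Finally, enlarge $R_0$ so that $\sD'$ is an abelian $R_0$-scheme. Then $\pi_1(\Spec R_0)$ acts through $H'(\Q_\ell)$, because $R_0$ is normal. So does the Galois group of the finitely generated subfield of $\kappa$ generated by the image of $R_0$.
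\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

\subsection{All Tate modules are short} In this subsection $D$ is an abelian variety over any algebraically closed extension of $\bar K$. The map $\fm(A\times D)\to\fm(A)$ is a surjection of reductive Lie algebras. Hence a unique simple ideal of $\fm(A\times D)$ maps isomorphically onto $\fg$. This defines the action of $\fg$ on $\bV(D)$; it factors through $\fm(D)$ and is unchanged by extension of the base field. It commutes with every homomorphism $D\to D'$, as one sees by considering $A\times D\times D'$.

Choose a finitely generated extension $K'/K$ over which $D$ is defined, and a model of $K'$ mapping to the model of $K$ in (ii). Let $G$ be the neutral component of the monodromy group of $A\times D$. A power $\gamma$ of the Frobenius at a closed point lies in a maximal torus $T$ of $G$; say $\gamma$ is a $q$-Frobenius. The linear form
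\[\nu(\chi)=v(\chi(\gamma))/v(q),\quad \chi\in X^*(T),\]
takes values in $[0,1]$ on the weights of $\bV(D)$. We may number the weights $\epsilon_1,\dots,\epsilon_6$ of $T$ on $V$ so that their values are $\frac45,\frac15,\frac15,0,0,0$. The roots of $T$ on $\fg$ are the $\epsilon_a-\epsilon_b$.

Suppose that the $\fg$-module with highest weight $\lambda=\sum_{j=1}^5m_j\omega_j$ occurs in $\bV(D)$, where $\omega_j$ is the highest weight of $\Lambda^jV$. We may choose a highest weight vector which is an eigenvector for $T$. The lowest weight vector of the $\fg$-module it generates is again an eigenvector for $T$, and the two characters differ by the sum of roots $\lambda-w_0\lambda$. Thus $\nu(\lambda-w_0\lambda)\le1$. Now $\nu(\omega_j-w_0\omega_j)$ is the sum of the $j$ largest slopes of $V$ minus the sum of the $j$ smallest. We get
\begin{equation}\label{eq3}
4m_1+5m_2+6m_3+5m_4+4m_5\le5.
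\end{equation}
Hence $\lambda\in\{0,\omega_1,\omega_2,\omega_4,\omega_5\}$, which proves a).

\subsection{Specialised Hodge classes} Let $\sD/R$ be a lift of $D$. Apply Lemmas \ref{l3} and \ref{l4} to it, and keep their notation. The derived algebra of $\Lie H'\otimes\bar\Q_\ell$ is $\bigoplus_i\fh_i$. Since $\fg$ is simple, it acts on $\bV(\sD_\kappa\times\sD'_\kappa)$ through a homomorphism
\[\alpha=(\alpha_i):\fg\to\bigoplus_i\fh_i.\]
By a), applied to $\sD'_\kappa$, every admissible representation is short as a $\fg$-module.

Suppose $\alpha_i\ne0$. Lemma \ref{l2} b) and c) exclude cases (B) and (C) for $\fh_i$. So $\fh_i$ is $\fsl(W)$, $\fsp(W)$ or $\fso(W)$, its only admissible representations are $W$ and $W^\vee$, and $W$ is short. The action of $\fg'$ on $W$ has trace zero, and preserves the bilinear form if there is one (Lemma \ref{l1}). It therefore defines a homomorphism $\alpha'_i:\fg'\to\fh_i$. If $\alpha_i=0$, put $\alpha'_i=0$.

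I claim that $\fg'$ acts on $\bV(D)$ through $\alpha'=(\alpha'_i)$. Indeed, $\bV(D)$ is a direct sum of modules $\bigotimes_iU_i$, where each $U_i$ is a trivial or an admissible representation of $\fh_i$. Since $\bV(D)$ is short, Lemma \ref{l2} a) shows that, in each summand, there is at most one $i$ with $\alpha_i\ne0$ and $U_i$ nontrivial. If there is none, both actions of $\fg'$ on the summand are zero. If there is one, both are given by the action of $\fg'$ on the factor $U_i=W$ or $W^\vee$. This proves the claim.

The algebra $\bigoplus_i\fh_i$ kills the Hodge classes of $\sD_\C$. Hence $\fg$ and $\fg'$ kill their specialisations.

\subsection{End of the proof} The classes killed by $\fg$ and $\fg'$ form a subalgebra of the cohomology of each $D$. It contains the specialised Hodge classes by the above. A divisor class is a $\fg$-invariant bilinear form on $\bV(D)$, so it is $\fg'$-invariant by Lemma \ref{l1}. By the same lemma, inverse images by homomorphisms commute with both Lie algebras. So do direct images, by Poincaré duality, since a simple Lie algebra acts trivially on the top cohomology. These subalgebras therefore contain the $\HL(D)$, which proves b). \qed

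\section{Proof of Theorem \ref{t3}}\label{s4}

\subsection{A unitary Shimura variety}\label{s4.1} Fix a place of $\bar\Q\subset\C$ above $p$, with residue field $k$. The five embeddings of $E$ which induce $\fp$ form a CM type. We index them as $\tau_i$, $i\in\Z/5$, so that Frobenius takes $\tau_i$ to $\tau_{i+1}$. Put
\[(r_0,r_1,r_2,r_3,r_4)=(1,1,1,3,0).\]
Choose a hermitian $E$-space of dimension $6$ with signature $(r_i,6-r_i)$ at $\tau_i$. It defines a PEL moduli problem with hyperspecial level at $p$ \cite[\S 5]{kottwitz}. This problem classifies abelian schemes of relative dimension $30$ with an action of $O_E$, a compatible polarisation of degree prime to $p$ and a level structure, whose Lie algebra has rank $r_i$ at $\tau_i$ and $6-r_i$ at $\bar\tau_i$. We take the level small enough, and such that it trivialises the $4$-torsion. The moduli scheme is then smooth over $W(k)$, of relative dimension $\sum r_i(6-r_i)=24$.

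It is also proper. Indeed, the character group of the toric part of a semi-stable degeneration is a projective $O_E$-module. The Lie algebra of this torus has therefore the same rank at all embeddings, and this rank is $0$ since $r_4=0$.

Let $S$ be a connected component of the special fibre, and $A$ the universal abelian scheme on it. The variety $S$ is smooth and projective, and the Hodge line bundle $\omega$ is ample on it. For $y\in S(k)$, the $p$-divisible $O_{E_\fp}$-module $A_y[\fp^\infty]$ has six slopes, with sum $6/5$. They are the $v$-slopes of $V_\sigma$ at $y$ when $v\circ\sigma$ defines $\fp$. Write them as $n_1/5\ge\dots\ge n_6/5$. The polygon with slopes $n_a$ has integral break points, and $y$ is \emph{basic} if all $n_a$ equal $1$. We shall use the following facts.

\begin{enumerate}
\item[(S1)] The Lie algebra of the Zariski closure of $\pi_1(S)$ acting on $\bV(A)$ is $\bigoplus_\sigma\fsl(V_\sigma)$, with one $\sigma$ in each conjugate pair. Indeed, the specialisation map on fundamental groups is surjective. In characteristic $0$ the monodromy is an arithmetic subgroup of a special unitary group, which is Zariski dense by Borel's theorem.
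\item[(S2)] The $\mu$-ordinary locus is open and dense \cite{wedhorn}. On it, $(n_a)=\sum_i(1^{r_i},0^{6-r_i})=(4,1,1,0,0,0)$.
\item[(S3)] The Ekedahl--Oort strata, defined by the isomorphism class of $A_y[p]$ with its extra structure, are finite in number and equidimensional. The boundary of each is a union of strata of smaller dimension \cite{vw}. On the closure of each stratum, some positive power of $\omega$ has a section whose nonvanishing locus is exactly this stratum (\cite[\S 1.4]{boxer}, \cite{gk}).
\item[(S4)] The central leaf through $y$, defined by the isomorphism class of $A_y[p^\infty]$ with its extra structure, is equidimensional of dimension $\langle2\rho,\nu_y\rangle=\sum_{a<b}(n_a-n_b)$ (\cite{hamacher}; see also \cite[Prop. 4.2.5]{zhang}).
\end{enumerate}

\subsection{A basic curve}

\begin{prop}\label{p1} There are a finite surjective morphism $f:S\to\bP^{24}$ and a line in $\bP^{24}$ whose reduced inverse image $Y$ consists of basic points.
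\end{prop}

\begin{proof} Let $Z_j\subseteq S$ be the union of the Ekedahl--Oort strata of dimension $\le j$, with its reduced structure. The disjoint union of $Z_{j-1}$ and of the closures of the strata of dimension $j$ is finite over $Z_j$, and isomorphic to it away from $Z_{j-1}$. By (S3), this disjoint union carries a section of a power of $\omega$ which vanishes exactly above $Z_{j-1}$. A power of this section lies in the conductor, hence descends to $Z_j$ (compare \cite[\S 1.6]{boxer}). A further power extends to $S$, since $\omega$ is ample.

Doing this for $j=24,\dots,2$, we find that $Y=Z_1$ is the set of common zeros of $23$ sections of one very ample power of $\omega$. As $\dim Y\le1$, two further sections can be chosen without common zero on $Y$. The $25$ sections define $f$. It is finite because $\omega$ is ample, hence surjective, and $Y$ is the inverse image of a line.

Suppose that $y$ is not basic. Let $m$ be the abscissa of a break point of its polygon, with $0<m<6$. Then $n=n_1+\dots+n_m$ is an integer greater than $m$, and
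\[\sum_{a<b}(n_a-n_b)\ge\sum_{a\le m<b}(n_a-n_b)=(6-m)n-m(6-n)=6(n-m)\ge6.\]
The stratum of $y$ contains its central leaf, so it has dimension at least $6$ by (S4). Hence $y\notin Y$.
\end{proof}

Let $\hat S$ be the formal completion of $S$ along $Y$.

\begin{cor}\label{c1} a) The curve $Y$ is connected. Any $k$-morphism from $\hat S$ to a quasi-projective $k$-scheme is induced by a morphism defined on an open neighbourhood of $Y$.

b) If $U\subseteq S$ is open and contains $Y$, then $\pi_1(Y)\to\pi_1(U)$ is surjective and $S-U$ has codimension at least $2$.
\end{cor}

\begin{proof} a) By Hironaka and Matsumura, every formal meromorphic function along a line in projective space is rational \cite[Th. 3.3]{hm}, and this property passes to inverse images under proper surjective morphisms of irreducible varieties \cite[Th. 2.7]{hm}. So the ring of meromorphic functions on $\hat S$ is the field $k(S)$. In particular $Y$ is connected.

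Let $u:\hat S\to\bP^N$ be a morphism. Since $\hat S$ is regular and connected, the ratios of those coordinates of $u$ which are not identically zero are meromorphic functions, hence rational. They define a rational map on $S$. It is regular at each $y\in Y$, because $k(S)\cap\mathcal O_{\hat S,y}=\mathcal O_{S,y}$ by faithful flatness, and it induces $u$. It satisfies every homogeneous equation that $u$ satisfies. Shrinking the neighbourhood gives the quasi-projective case.

b) Let $U'\to U$ be a connected finite étale cover with a section over $Y$. This section extends to $\hat S$, hence to a neighbourhood of $Y$ by a). So $U'\to U$ has degree $1$. Thus the image of $\pi_1(Y)$ lies in no proper open subgroup. Finally, the image under $f$ of a divisor of $S$ meets every line; so every divisor meets $Y$.
\end{proof}

\subsection{A $p$-divisible group} We use de Jong's theorem that, on a smooth $k$-scheme, the contravariant functor $\bD$ is an anti-equivalence from $p$-divisible groups to Dieudonné crystals \cite[Main Th. 1]{dj}.

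\begin{prop}\label{p2} There is a $p$-divisible group $\sG$ on $S$ with an isomorphism of $F$-isocrystals $\bD(\sG)_\Q\simeq\Lambda^2_E\bD(A[\fp^\infty])_\Q$.
\end{prop}

\begin{proof} Decompose $\bD(A[\fp^\infty])=\bigoplus_{i\in\Z/5}M_i$ according to the $\tau_i$. Each $M_i$ is a locally free crystal of rank $6$. We evaluate crystals on local smooth formal lifts of $S$, provided with lifts of $\phi$. The cokernel of $F:\phi^*M_i\to M_{i+1}$ is then a locally free $\mathcal O_S$-module of rank $r_i$. So $F$ is locally given, in suitable bases, by the diagonal matrix with $r_i$ entries $p$ and $6-r_i$ entries $1$. The diagonal entries of
\[\Lambda^2F:\phi^*\Lambda^2M_i\to\Lambda^2M_{i+1}\]
are therefore $1$ and $p$ for $i=0,1,2$. They are $1$, $p$ and $p^2$ for $i=3$, and they all equal $1$ for $i=4$. Set
\[N_i=\Lambda^2M_i\quad(0\le i\le3),\qquad N_4=\IM(\Lambda^2F)+p\Lambda^2M_4\subseteq\Lambda^2M_4.\]

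The diagonal form shows that $N_4$ is locally free. It is stable under the connection, which remains topologically quasi-nilpotent on it, and it is respected by the transition maps between lifts because $F$ is a morphism of crystals. So $N_4$ is a locally free crystal.

For $i=3$, the entries $1,p,p^2$ become $1,1,p$ for the map $\phi^*N_3\to N_4$. The cokernel of $\phi^*N_4\to N_0\simeq\phi^*\Lambda^2M_4$ is killed by $p$, since $N_4\supseteq p\Lambda^2M_4$. Hence all five maps $\phi^*N_i\to N_{i+1}$ have cokernel killed by $p$. Thus $\bigoplus N_i$ is a Dieudonné crystal, and it has the required isocrystal.
\end{proof}

We put $\sP=\sG\times\sG^\vee$, with its standard principal quasi-polarisation.

\subsection{An abelian scheme on $Y$} For $j=1,2$, let $A_j$ be an abelian $k$-variety of dimension $5$ with an action of $O_E$, such that $A_j[\fp^\infty]$ has slope $j/5$. Provide it with a polarisation $\lambda_j$ inducing complex conjugation on $E$. One obtains $A_j$ by reducing a CM abelian variety whose type contains exactly $j$ of the $\tau_i$. Similarly, let $J$ be an elliptic curve over $k$ with an action of $O_{E_0}$, of slope $0$ at the prime below $\fp$.

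Over a large finite field $\F_q$, these varieties have Frobenius endomorphisms $\pi_1,\pi_2\in E$ and $\pi_J\in E_0$. The element $\pi_1^2/\pi_2\pi_J$ has absolute value $1$ at the infinite places and is a unit away from $p$. Its normalised valuations at $\fp$ and $\bar\fp$ are $\frac25-\frac25-0=0$ and $\frac85-\frac35-1=0$. It is thus a root of unity, and after enlarging $q$ we have
\begin{equation}\label{eq4.1}
\pi_1^2=\pi_2\pi_J.
\end{equation}

Fix once and for all $E$-linear isomorphisms
\begin{equation}\label{eq4.2}
V^p(A_1)^{\otimes_E2}\simeq V^p(A_2),\qquad \bD(A_1[\fp^\infty])_\Q^{\otimes_E2}\simeq\bD(A_2[\fp^\infty])_\Q.
\end{equation}
The first exists because both sides are free of rank $1$. The second exists because an $F$-isocrystal over $k$ of rank $1$ with coefficients in $E_\fp$ is determined by its slope.

Let $T\to Y$ be either a $k$-point or the normalisation of an irreducible component. Put
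\[Q_T=\Hom_{O_E}(A_1\times T,A_T)\otimes\Q.\]

\begin{lemma}\label{l5} We have $\dim_EQ_T=6$, and evaluation is a quasi-isogeny from $(A_1\otimes_EQ_T)\times T$ to $A_T$.
\end{lemma}

\begin{proof} Descend everything to a finite field over which the $4$-torsion of $A_1$ and of $A_T$ is constant. Consider the $2$-adic local system $\Hom_{O_E}(T_2A_1,T_2A_T)$. The Frobenius at a closed point acts semi-simply on it. Its eigenvalues are quotients of two Weil numbers of the same weight, which have the same valuations above $p$ because the point is basic. So they are roots of unity. As this Frobenius is trivial modulo $4$, it is trivial. By Chebotarev's theorem the local system is constant. We conclude with the theorem of Tate, Zarhin and Mori, since homomorphisms of abelian schemes extend from the generic point of $T$.
\end{proof}

\begin{prop}\label{p3} There are integers $m\ge0$ and $c>0$ and a polarised abelian scheme $B_Y$ over $Y$, of relative dimension $75$ and with full level $4$ structure, together with
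\begin{thlist}
\item an isomorphism $B_Y[p^\infty]\simeq(\phi^{m*}\sP)_{|Y}$, under which the polarisation induces $c$ times the standard quasi-polarisation;
\item an isomorphism $\theta:V^p(B_Y)\simeq\Lambda^2_EV^p(A_Y)$.
\end{thlist}
Moreover, each closed fibre of $B_Y$ is isogenous to $A_2^{15}$, by an isogeny which makes the corresponding fibre of $\theta$ an $E$-linear map.
\end{prop}

\begin{proof} Let $T$ be as above. If $\lambda$ is the polarisation of $A$, the formula $(u,u')\mapsto\lambda_1^{-1}u'^\vee\lambda u$ defines a positive definite hermitian form on $Q_T$, with values in $\End_{O_E}(A_1)\otimes\Q=E$. Together with $\lambda_2$, its exterior square defines a $\Q$-polarisation on the constant abelian scheme up to isogeny
\[B^0_T=(A_2\otimes_E\Lambda^2_EQ_T)\times T.\]

Lemma \ref{l5} and \eqref{eq4.2} give isomorphisms
\[V^p(B^0_T)\simeq\Lambda^2_EV^p(A_T),\qquad\bD(B^0_T[\fp^\infty])_\Q\simeq\bD(\sG_T)_\Q.\]
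As $T$ is smooth, the second one comes from a unique quasi-isogeny from $B^0_T[\fp^\infty]$ to $\sG_T$. The polarisation identifies $B^0_T[\bar\fp^\infty]$ with the dual of $B^0_T[\fp^\infty]$ up to isogeny. We thus get a quasi-isogeny from $B^0_T[p^\infty]$ to $\sP_T$ which respects the quasi-polarisations.

Let $B_T$ be the unique abelian scheme with a quasi-isogeny to $B^0_T$ for which these identifications yield
\begin{equation}\label{eq4.3}
T^p(B_T)=\Lambda^2_{O_E}T^p(A_T),\qquad B_T[p^\infty]=\sP_T.
\end{equation}
A fixed trivialisation of $\Lambda^2_{O_E}A[4]$ over $S$ gives it a level $4$ structure. Choose $c$ such that $c$ times the $\Q$-polarisation is a polarisation of $B_T$, for each of the finitely many components $T$ of the normalisation $\tilde Y$ of $Y$.

Let $\tilde y\in T(k)$ lie above $y\in Y(k)$. The restriction map $Q_T\to Q_y$ is an isometry between spaces of the same dimension, and every step above commutes with restriction. Hence the fibre of $B_T$ at $\tilde y$ is canonically the variety $B_y$ attached to the point $y$, compatibly with the polarisation, the level structure and \eqref{eq4.3}. In particular it depends only on $y$.

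Let $Y^\flat$ be the curve obtained from $\tilde Y$ by identifying the points which have the same image in $Y$. Its functions are the functions on $\tilde Y$ which are constant on the fibres of $\tilde Y\to Y$. By what we just saw, the classifying map from $\tilde Y$ to the fine moduli scheme factors through $Y^\flat$, and the isomorphisms \eqref{eq4.3} descend to $Y^\flat$.

Locally, a function on $Y^\flat$ is the sum of a constant and of an element of the radical of the conductor of $Y$. So for $m$ large, all $p^m$-th powers of functions on $Y^\flat$ lie in $\mathcal O_Y$, and $\phi^m:Y\to Y$ factors as $Y\to Y^\flat\to Y$. Let $B_Y$ be the inverse image of our abelian scheme under $Y\to Y^\flat$. This gives (i). It gives (ii) and the last assertion because $\phi^*$ is canonically the identity on étale sheaves, the identification being induced on Tate modules by the relative Frobenius isogeny.
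\end{proof}

\subsection{Algebraisation} Let $Y_n$ be the $n$-th infinitesimal neighbourhood of $Y$ in $S$. The $p$-divisible group $\phi^{m*}\sP$ and its quasi-polarisation are defined on all of $S$. By the Serre--Tate theorem \cite[Th. 1.2.1]{katz} and Proposition \ref{p3} (i), they determine compatible polarised abelian schemes over the $Y_n$ which extend $B_Y$. The level structure extends uniquely. We obtain a morphism from $\hat S$ to the moduli scheme of polarised abelian varieties of dimension $75$ and fixed degree with level $4$ structure, which is quasi-projective \cite[Ch. 7]{git}.

By Corollary \ref{c1} a), $B_Y$ extends to an abelian scheme $B$ over an open subset $U\supseteq Y$. By Corollary \ref{c1} b), $\theta$ extends, for every $\ell\ne p$, to an isomorphism of representations of $\pi_1(U)$
\[\theta_\ell:V_\ell(B)\simeq\Lambda^2_EV_\ell(A).\]

Since $S-U$ has codimension at least $2$, a general complete intersection curve $C\subset S$ is smooth, lies in $U$ and meets the $\mu$-ordinary locus. The map $\pi_1(C)\to\pi_1(S)$ is surjective by the Lefschetz theorem.

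Choose $y\in Y(k)$ as a base point. Descend $U$, $C$, $A$, $B$, $J$, $y$ and the isogenies $A_y\sim A_1^6$, $B_y\sim A_2^{15}$ to a finite field $\F_q$ for which \eqref{eq4.1} holds. The Frobenius at $y$ acts on $\Lambda^2_EV_\ell(A)$ as $\pi_1^2$, hence on the right hand side of \eqref{eq0} as $\pi_1^2/\pi_J=\pi_2$. It also acts as $\pi_2$ on $V_\ell(B)$, for the $E$-structure transported by $\theta_\ell$.

The module $V_\ell(J)$ is free of rank $1$ over $E_0\otimes\Q_\ell$. The choice of a generator turns $\theta_\ell$ into an $E$-linear isomorphism \eqref{eq0}. It commutes with the geometric fundamental group of $U$ and with the Frobenius at $y$, hence with the arithmetic fundamental group. Restricting to $C$, we get c). Statement b) follows from (S2). Finally, a) follows from (S1), because the monodromy of $A$ commutes with $E$ and preserves the polarisation up to a scalar. \qed

\section{Proofs of Theorems \ref{t1} and \ref{t4}}\label{s5}

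Let $K=\F_q(C)$, and let $X$ be the generic fibre of $A\times B\times J$. Its dimension is $30+75+1=106$. By Theorem \ref{t3} a) and b), Theorem \ref{t2} applies to each $V_\sigma$. It yields Lie algebras $\fg_\sigma=\fsl(V_\sigma)$ and $\fg'_\sigma=\fsl(\Lambda^2V_\sigma)$ which kill all Hodge--Lefschetz classes.

As a $\fg_\sigma$-module, $\bV(J)$ is trivial and $\bV(A)$ is the sum of $V_\sigma$, $V_\sigma^\vee$ and a trivial module. By \eqref{eq0}, $\bV(B)$ is the sum of $\Lambda^2V_\sigma$, $\Lambda^2V_\sigma^\vee$ and a trivial module. Thus $\fg'_\sigma$ acts by zero on $\bV(A)$ and $\bV(J)$, and tautologically on these two summands of $\bV(B)$.

\begin{proof}[Proof of Theorem \ref{t1}] Since $E\otimes\Q_\ell$ is étale, $\Lambda^2_EV_\ell(A)$ is canonically a direct summand of $\Lambda^2V_\ell(A)$. So \eqref{eq0} gives a Galois-equivariant map
\[\xi:V_\ell(B)\otimes V_\ell(J)\to\Lambda^2_EV_\ell(A)\subset\Lambda^2V_\ell(A).\]
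The polarisation identifies $\Lambda^2V_\ell(A)$ with $H^2(A)(2)$. We may therefore view $\xi$ as a Galois-invariant element of
\[H^2(A)\otimes H^1(B)\otimes H^1(J)(2)\subset H^4(X_{\bar K},\Q_\ell(2)).\]
The map $\xi$ is nonzero on $\Lambda^2V_\sigma\otimes\bV(J)\subset\bV(B)\otimes\bV(J)$. This subspace is a sum of nontrivial irreducible $\fg'_\sigma$-modules, while $\fg'_\sigma$ acts by zero on the target of $\xi$. So $\fg'_\sigma$ does not kill $\xi$, and $\xi\notin\HL(X_\Omega)$ by Theorem \ref{t2} b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}] The first statement follows from Theorem \ref{t3} a) and c). Put
\[\mathfrak s=\bigoplus_\sigma\bigl(\fsl(V_\sigma)\oplus\fsl(\Lambda^2V_\sigma)\bigr)\subset\End\bV(A)\oplus\End\bV(B),\]
with one $\sigma$ in each conjugate pair, acting dually on the conjugate summands. The algebra $\fg_\sigma$ is embedded diagonally in the term of index $\sigma$, and $\fg'_\sigma$ is the second factor of this term. So $\mathfrak s$ kills $\HL(X^n_\Omega)$ for all $n$.

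The group fixing these classes is contained in the Lefschetz group. The latter commutes with $\End^0(X_{\bar K})$ and preserves a polarisation up to a scalar \cite{milne1,kahn}. By the theorem of Tate, Zarhin and Mori, it therefore stabilises each $V_\sigma\subset\bV(A)$, each $\Lambda^2V_\sigma\subset\bV(B)$ and the two eigenlines of $E_0$ in $\bV(J)$. A product polarisation puts conjugate summands in duality. Hence the derived Lie algebra of the Lefschetz group is contained in $\mathfrak s$, and both groups have derived Lie algebra $\mathfrak s$.
\end{proof}

\section{Remarks and questions}

\begin{rks}
1) At every closed point of $C$, the class $\xi$ specialises to a Hodge--Lefschetz class by \cite{milne2}, hence to a linear combination of algebraic classes by \cite{oai}. So the property of being Hodge--Lefschetz does not propagate in families, in contrast with Deligne's Principle B for absolute Hodge classes \cite{deligne2}.

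2) By \eqref{eq0}, $H^3(A\times J)(1)$ has a direct summand isomorphic to $H^1(B)$. The generalised Tate conjecture predicts that this summand is supported on a divisor. However, for any abelian variety $D$, every Hodge--Lefschetz correspondence from $H^1(D)$ to $H^3(A\times J)(1)$ has zero projection to it. Indeed, by $\fg_\sigma$-equivariance, the component with values in $\Lambda^2V_\sigma^\vee$ factors through the corresponding isotypic part of $H^1(D)$; by $\fg'_\sigma$-equivariance it vanishes there.

3) Each kind of signature in \S \ref{s4.1} has its role. The signature $(0,6)$ makes $S$ proper and leaves room for the lattice $N_4$. The signatures $(1,5)$ make the slopes of $V$ so far apart that $V\otimes V$ is excluded by \eqref{eq3}. The signature $(3,3)$ excludes $\Lambda^3V$. If it is replaced by $(1,5)$, the exterior square is one of Satake's representations, and the analogue of $\xi$ comes from a Hodge class.
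\end{rks}

\begin{qn} Is $\xi$ a linear combination of algebraic classes? The Tate conjecture says yes, and by Remark 1) this is a purely variational problem on the abelian scheme $A\times B\times J$ over $C$.
\end{qn}

\begin{qn} What is the smallest dimension of an abelian variety carrying a Tate class which is not Hodge--Lefschetz? The number $106$ comes from choosing $\sum r_i=6$, which makes the basic fibres isogenous to powers of $A_1$, and is surely far from optimal.
\end{qn}

\end{document}
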